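\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{finalremarks}[theorem]{Final remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Es}{E_{\mathrm{str}}}
\newcommand{\es}{e_{\mathrm{str}}}
\newcommand{\ind}{\mathrm{ind}_{\mathrm{str}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{\textbf{String-Theoretic Invariants of Simple Threefold}\\
\textbf{Singularities via Plane Curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
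\maketitle

\begin{abstract}
\noindent We show that the string-theoretic $E$-function of a threefold
$xy=g(s,t)$ is, up to a fixed summand, additive over the factors of $g$.
Together with one computation for $g=s^a+t^b$, this gives the $E$-functions,
Euler numbers and indices of all three-dimensional $\bA$-$\bD$-$\bE$
singularities. We obtain a short proof of the theorem of Dais and Roczen, in
the corrected form due to Schepers.
\end{abstract}

\section{Introduction}

Batyrev's \emph{string-theoretic $E$-function} \cite{Ba} takes the place of
the Hodge polynomial for varieties with log-terminal singularities. Dais and
Roczen \cite[Thm.~1.11]{DR} evaluated it for the simple threefold
singularities, and thereby disproved the conjecture \cite[5.9]{Ba} that, for
Gorenstein canonical singularities, the denominator of the associated Euler
number is bounded in terms of the dimension.

Their formulae are correct for type $\bA$. For types $\bD$ and $\bE$ the
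theorem is \emph{false as printed}, because of errors in the discrepancies.
This was noticed and repaired by Schepers \cite[1.5 and \S5]{Sch}; see also
\ref{FINAL}\,(i) below. We prove the printed statement for type $\bA$ and the
corrected statement for all other types. Our contribution is the proof, not
the values.\medskip

\noindent\textsf{(a)} \textbf{Weighted $E$-polynomials.} Throughout,
\[
w:=uv,\qquad [\nu]:=\frac{w^{\nu}-1}{w-1}.
\]
The Hodge--Deligne polynomial $E(Z)=E(Z;u,v)$ is additive over partitions into
locally closed subsets and multiplicative on products, and $E(\C)=w$. Let $Y$
be a smooth variety with an effective divisor $K=\sum a_iD_i$ whose support
has simple normal crossings (snc). For a point $P\in Y$ and a locally closed
subset $Z\subseteq Y$ put
\[
\wt(P):=\prod_{D_i\ni P}\frac1{[a_i+1]},\qquad
m(Z):=\sum_{c}c\cdot E\bigl(\{P\in Z\mid \wt(P)=c\}\bigr),
\]
where $c$ runs through the finitely many values of the \emph{weight} $\wt$.
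Then $m$ is additive, and components with $a_i=0$ have no effect on it.\medskip

\noindent\textsf{(b)} \textbf{The invariants.} Let $X$ be a normal complex
variety with Gorenstein canonical singularities. An
\emph{snc-desingularization} is a proper birational morphism $\varphi:Y\to X$,
with $Y$ smooth, whose exceptional locus is an snc divisor. It need not be an
isomorphism over the smooth locus of $X$.

\begin{definition}
With the discrepancy $K=K_Y-\varphi^*K_X$ as the divisor in \textsf{(a)}, set
$\Es(X):=m(Y)$. The \emph{string-theoretic Euler number} $\es(X)$ is the limit
of $\Es(X)$ for $u,v\to1$, and the \emph{index} $\ind(X)$ is the denominator
of $\es(X)$.
\end{definition}

The only result about $\Es$ used in our proof is that it is well defined.

\begin{theorem}[{\cite[Thm.~3.4, Cor.~3.6]{Ba}}]\label{INDEP}
All snc-desingularizations of $X$ give the same function $\Es(X)$. In
particular, $\Es(X)=E(X)$ if $X$ is smooth.
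\end{theorem}

\noindent\textsf{(c)} \textbf{Earlier computations.} In \cite{DR} each type is
resolved by point blow-ups. The exceptional surfaces, their intersections and
their discrepancies are then determined case by case, and the smooth part is
treated by mixed Hodge theory. Dais \cite{Da} (for type $\bA$) and Schepers
\cite{Sch} (for all types) extend the case-by-case resolution to higher
dimensions. A uniform method is due to Schepers and Veys \cite[\S\S2--4]{SV}.
Using inversion of adjunction, they identify $\Es$ with a residue of the Hodge
zeta function, and then apply the Newton polyhedron formula for the latter. For
threefolds this leaves sums over cones in $\mathbb{R}^4$. They evaluate these
for Brieskorn polynomials, which include $\bA_n$, $\bE_6$ and $\bE_8$. Another
general formula, for group actions of complexity one, is obtained in
\cite{LPR} by motivic integration.

The argument below needs neither zeta functions nor inversion of adjunction,
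and no exceptional surface has to be identified. It passes from the threefold
to a plane curve, and the types are distinguished only in the final
substitution. It borrows two classical devices. The blow-ups of \S\ref{DES}
are those which resolve $xy=z_1\cdots z_M$ in the theory of simultaneous and
small resolutions (Brieskorn \cite{Br}, Katz \cite{Ka}). The expansion into
lattice points in \S\ref{PROOF} is modelled on Batyrev's treatment of toric
varieties \cite[Thm.~4.3]{Ba}. The idea of working over an embedded resolution
of $g$ is also familiar from zeta functions of suspensions; see \cite{AGGL}.
\medskip

\noindent\textsf{(d)} \textbf{The simple singularities.} These are the
hypersurfaces $g(s,t)+x_3^2+x_4^2=0$ in $\C^4$, where $g$ is one of the
following polynomials:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}\hline
\bA_n\ (n\ge1)&\bD_n\ (n\ge4)&\bE_6&\bE_7&\bE_8\\ \hline\hline
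s^{n+1}+t^2&s(s^{n-2}+t^2)&s^3+t^4&s(s^2+t^3)&s^3+t^5\\ \hline
\end{array}
\]
In the coordinates $x=\sqrt{-1}\,x_4+x_3$ and $y=\sqrt{-1}\,x_4-x_3$ they
become
\[
X_g:=\{xy=g(s,t)\}\subset\C^4 .
\]

\begin{theorem}\label{MAIN}
For $k\ge1$ put
\[
R_k:=\frac{w^2(w^k-1)(w^{k+2}+1)}{w^{2k+3}-1}.
\]
The invariants of the $\bA$-$\bD$-$\bE$ threefolds $X=X_g$ are as follows.
{\small
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|l|c|c|c|}\hline
\text{\rm Type}&\Es(X)&\es(X)&\ind(X)\\ \hline\hline
\bA_n,\ n\text{\rm\ even}&w^3+R_{n/2}&2-\frac3{n+3}&\frac{n+3}{\gcd(n,3)}\\
\hline
\bA_n,\ n\text{\rm\ odd}&w^3+w^2&2&1\\ \hline
\bD_n,\ n\text{\rm\ even}&w^3+2w^2&3&1\\ \hline
\bD_n,\ n\text{\rm\ odd}&w^3+w^2+R_{(n-3)/2}&3-\frac3n&\frac{n}{\gcd(n,3)}\\
\hline
\bE_6&w^3+(2w^2+w^4+w^5+2w^7)/[7]&\frac{13}7&7\\ \hline
\bE_7&w^3+w^2+R_1&\frac{12}5&5\\ \hline
\bE_8&w^3+(2w^2+w^3+2w^5+w^7+2w^8)/[8]&2&1\\ \hline
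\end{array}
\]}
In particular, the index is unbounded in dimension three.
\end{theorem}

\section{A uniform desingularization procedure}\label{DES}

In this section and the next, $g\in\C[s,t]$ is any non-constant square-free
polynomial. The hypersurface $X_g$ has only finitely many singular points, so
it is normal and Gorenstein.\medskip

\noindent$\bullet$ \textbf{Step 1: Resolving the curve.} Choose a composite
$\pi:S\to\C^2$ of point blow-ups whose centres include all singular points of
$\{g=0\}$, such that $\{g\circ\pi=0\}$ and the exceptional curves together
form an snc divisor $B$. For an irreducible curve $C\subset S$ let
\[
N_C:=\operatorname{ord}_C(g\circ\pi),\qquad
\nu_C:=1+\operatorname{ord}_C\pi^*(ds\wedge dt).
\]
Weights on $S$ refer to the discrepancy $K_\pi=\sum(\nu_C-1)C$, whose support
is the exceptional locus of $\pi$. Write
\[
\operatorname{div}(g\circ\pi)=C_1+\dots+C_M,
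\]
where each curve $C$ is listed $N_C$ times, in any order.\medskip

\noindent$\bullet$ \textbf{Step 2: Separating the factors.} The variety
$W:=\{xy=g\circ\pi\}\subset S\times\C^2$ is proper and birational over $X_g$.
Blow up successively the inverse images of the ideal sheaves
\[
\mathcal I_k:=(x)+\mathcal O_S(-C_1-\dots-C_k)\cdot\mathcal O_W,
\qquad k=1,\dots,M-1 .
\]
We obtain a variety $\Xt$ with a proper birational morphism
$\varphi:\Xt\to X_g$ and a projection $p:\Xt\to S$.\medskip

Cover $S$ by finitely many affine open sets $U$, each carrying a nowhere
vanishing $2$-form $\eta$ and equations $z_1,\dots,z_M$ of $C_1,\dots,C_M$.
After multiplying $z_M$ by a unit we have $g\circ\pi=z_1\cdots z_M$ on $U$. Put
\[
x_k:=\frac{x}{z_1\cdots z_{k-1}},\qquad y_k:=\frac{z_k}{x_k}
\qquad(1\le k\le M).
\]

\begin{lemma}\label{CHARTS}
The set $p^{-1}(U)$ is covered by the open charts
\[
Y_k=\{x_ky_k=z_k\}\subset U\times\C^2\qquad(1\le k\le M).
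\]
It is the disjoint union of $Z_0:=Y_1\cap\{x_1\ne0\}\cong U\times\C^*$ and the
sets
\[
Z_k:=Y_k\cap\{x_k=0\}\cong(C_k\cap U)\times\C\qquad(1\le k\le M).
\]
\end{lemma}

\begin{proof}
Let $V_k:=\{x_ky=z_k\cdots z_M\}\subset U\times\C^2$. Then $V_1$ is the part
of $W$ over $U$, and $V_M=Y_M$. For $k<M$, the ideal $\mathcal I_k$ becomes
$z_1\cdots z_{k-1}\cdot(x_k,z_k)$ on $V_k$, so its blow-up has two charts.
Adjoining $y_k=z_k/x_k$ gives $Y_k$, because $y=y_kz_{k+1}\cdots z_M$.
Adjoining $x_{k+1}=x_k/z_k$ gives $V_{k+1}$. (There are no further relations,
since both hypersurfaces are integral of dimension $3$.) On $Y_k$ we have
$z_1\cdots z_k=xy_k$, so all later ideals equal $(x)$ there and the later
blow-ups leave $Y_k$ unchanged. Induction gives the covering.

Let $\widetilde V_k$ be the preimage of $V_k$ in $\Xt$, and let
$H_k:=\widetilde V_k\cap\{x_k=0\}$. The two charts above overlap in
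$V_{k+1}\cap\{x_{k+1}\neq0\}$, so $\widetilde V_k\setminus Y_k=H_{k+1}$. This
set lies in $H_k$, because $x_k=z_kx_{k+1}$. Hence
$p^{-1}(U)=Z_0\sqcup H_1$, $H_k=Z_k\sqcup H_{k+1}$ for $k<M$, and $H_M=Z_M$.
\end{proof}

\section{Discrepancies and additivity}

\begin{proposition}\label{DISCR}
The morphism $\varphi$ is an snc-desingularization with discrepancy
$p^*K_\pi$. A point $P\in Y_k$ has weight
\[
\wt(P)=\begin{cases}
\wt(p(P))\,/\,[\nu_{C_k}]&\text{if }x_k(P)=y_k(P)=0,\\
\wt(p(P))&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
The chart $Y_k$ is smooth, since $dz_k\ne0$ along $C_k$. The canonical sheaves
of $X_g$ and $Y_k$ are generated by the Poincar\'e residues
$\omega=ds\wedge dt\wedge dx/x$ and $\eta\wedge dx_k/x_k$, respectively. Write
$\pi^*(ds\wedge dt)=\delta\eta$ on $U$. As $\eta\wedge dz_j=0$ for all $j$, we
have
\[
\varphi^*\omega=\delta\cdot\eta\wedge\frac{dx_k}{x_k}.
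\]
So the discrepancy is $\operatorname{div}(\delta\circ p)=p^*K_\pi$.

Choose regular parameters $\alpha,\beta$ at $p(P)$ such that locally
$B\subseteq\{\alpha\beta=0\}$. Up to a unit,
$\delta=\alpha^{\nu-1}\beta^{\nu'-1}$ with $\nu,\nu'\geq1$. If $x_k$ or $y_k$
is non-zero at $P$, then near $P$ the map $p$ is the projection
$U\times\C^*\to U$. Otherwise $p(P)\in C_k$, and we may take $\alpha=z_k$ and
$\nu=\nu_{C_k}$. Then $x_k,y_k,\beta$ are regular parameters at $P$, and up to
a unit
\[
\delta\circ p=x_k^{\nu-1}y_k^{\nu-1}\beta^{\nu'-1}.
\]
In both cases $p^*K_\pi$ has snc support at $P$, and the weight is as stated.

It remains to see that this support is the exceptional locus. It is contracted
by $\varphi$, because the fibres of $X_g\to\C^2$ are curves. At a point of $S$
outside $K_\pi$ at most one $z_k$ vanishes, and this one equals $xy$ up to a
unit. Over such points every $\mathcal I_j$ is therefore locally $(1)$ or
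$(x)$, and $\varphi$ is a local isomorphism.
\end{proof}

\begin{proposition}\label{FORMULA}
The function $F(g):=\Es(X_g)-(w-1)w^2$ is given by
\begin{equation}\label{KEY}
\boxed{\;F(g)=(w-1)\sum_{C\subset S}\frac{N_C\;m(C)}{1-w^{-\nu_C}}\;}
\end{equation}
\end{proposition}

\begin{proof}
Let $A\subseteq U$ be locally closed. For $k\ge1$, each fibre $\C$ of
$Z_k\to C_k\cap U$ consists of a copy of $\C^*$ and the point $y_k=0$. So
Lemma~\ref{CHARTS} and Proposition~\ref{DISCR} give
\[
m(p^{-1}(A))=(w-1)\,m(A)+
\sum_{k=1}^M\Bigl(w-1+\frac1{[\nu_{C_k}]}\Bigr)\,m(A\cap C_k).
\]
Sum over a finite partition of $S$ into such sets $A$. The left-hand sides add
up to $\Es(X_g)$, and $m(S)=E(\C^2)=w^2$ by Theorem~\ref{INDEP}. Now use
\begin{equation}\label{LINE}
w-1+\frac1{[\nu]}=\frac{w^\nu}{[\nu]}=\frac{w-1}{1-w^{-\nu}},
\end{equation}
and recall that $C$ occurs $N_C$ times among the $C_k$.
\end{proof}

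\begin{corollary}\label{ADD}
\emph{(i)} If $g=g_1g_2$ with $g_1,g_2$ non-constant, then
$F(g)=F(g_1)+F(g_2)$.

\noindent\emph{(ii)} If $g=s$, or $g=t+cs^k$ with $c\in\C$, then $F(g)=w^2$.
\end{corollary}

\begin{proof}
(i) A morphism $\pi$ chosen for $g$ also serves for $g_1$ and $g_2$. In
\eqref{KEY} only the numbers $N_C$ then depend on the polynomial, and they are
additive.

(ii) Here $X_g\cong\C^3$, so $\Es(X_g)=w^3$.
\end{proof}

\section{Proof of the main theorem}\label{PROOF}

By Corollary~\ref{ADD}, only one kind of factor remains to be treated.

\begin{proposition}\label{CUSP}
Let $a,b\ge2$ be coprime, and let $h=a+b$. Then
\[
F(s^a+t^b)=\frac1{[h]}\Bigl(w^{h+1}+
\sum_{l=1}^{ab}w^{\lceil l/a\rceil+\lceil l/b\rceil}\Bigr).
\]
\end{proposition}

\begin{proof}
For $\xi=(i,j)\in\Z_{\ge0}^2$ put $|\xi|=i+j$ and $N(\xi)=\min(ai,bj)$. Start
from the vectors $(1,0)$ and $(0,1)$, and keep inserting the sum of the two
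neighbours which enclose $(b,a)$. By Euclid's algorithm, $(b,a)$ itself
appears after finitely many steps. The resulting fan defines a toric surface
$S$, obtained from $\C^2$ by point blow-ups, with one invariant curve $C_\rho$
for each primitive ray generator $\rho$. The form $ai-bj$ does not change sign
on any cone, so $N$ is linear on each cone.

Two neighbours $\rho=(i,j)$ and $\rho'=(i',j')$ give a chart
$s=\alpha^i\beta^{i'}$, $t=\alpha^j\beta^{j'}$, in which
$C_\rho=\{\alpha=0\}$ and
\begin{align*}
ds\wedge dt&=\pm\,\alpha^{|\rho|-1}\beta^{|\rho'|-1}\,d\alpha\wedge d\beta,\\
s^a+t^b&=\alpha^{N(\rho)}\beta^{N(\rho')}
\bigl(1+\alpha^{|ai-bj|}\beta^{|ai'-bj'|}\bigr).
\end{align*}
Thus $\nu_{C_\rho}=|\rho|$ and $N_{C_\rho}=N(\rho)$. The last factor defines
the strict transform $\Gamma$ of the curve. It meets $C_\rho$ only if
$\rho=(b,a)$, and then its equation is $1+\beta=0$. So $S$ is as required in
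Step~1, and we can evaluate \eqref{KEY}.\smallskip

\noindent$\triangleright$ \emph{The curve $\Gamma$.} It consists of
$\{s^at^{-b}=-1\}\cong\C^*$ and one point of weight $1/[h]$. Hence
$m(\Gamma)=w^h/[h]$ by \eqref{LINE}. Since $N_\Gamma=\nu_\Gamma=1$, it
contributes $w^{h+1}/[h]$ to \eqref{KEY}.\smallskip

\noindent$\triangleright$ \emph{The invariant curves.} We compute with Laurent
series in $w^{-1}$. A non-zero cone $\sigma$ corresponds to an orbit
$O_\sigma\cong(\C^*)^{2-\dim\sigma}$, and $C_\rho$ is the disjoint union of the
$O_\sigma$ with $\rho\in\sigma$. As $1/[\nu]=(w-1)\sum_{k\ge1}w^{-k\nu}$, we
have
\[
m(O_\sigma)=(w-1)^2\prod_{\rho\in\sigma}\ \sum_{k_\rho\ge1}w^{-k_\rho|\rho|}.
\]
Division by $1-w^{-|\rho|}$ inserts the factor $k_\rho$ into the corresponding
sum, because $(1-z)^{-1}\sum_{k\ge1}z^k=\sum_{k\ge1}kz^k$. By the linearity of
$N$ on $\sigma$,
\[
\sum_{\rho\in\sigma}\frac{N(\rho)\,m(O_\sigma)}{1-w^{-|\rho|}}
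=(w-1)^2\sum_{\xi}N(\xi)\,w^{-|\xi|},
\]
where $\xi=\sum k_\rho\rho$ runs through the lattice points in the relative
interior of $\sigma$. Now sum over $\sigma$, and note that $\min(ai,bj)$ is
the number of integers $k\ge0$ with $i>k/a$ and $j>k/b$. The invariant curves
therefore contribute
\begin{align*}
(w-1)^3\sum_{i,j\ge0}\min(ai,bj)\,w^{-i-j}
&=(w-1)^3\sum_{k\ge0}\ \sum_{i>k/a}w^{-i}\sum_{j>k/b}w^{-j}\\
&=(w-1)\sum_{k\ge0}w^{-\lfloor k/a\rfloor-\lfloor k/b\rfloor}\\
&=\frac{1}{[h]}\sum_{k=0}^{ab-1}w^{\,h-\lfloor k/a\rfloor-\lfloor k/b\rfloor}.
\end{align*}
The last step holds because replacing $k$ by $k+ab$ lowers the exponent by
$h$. The substitution $l=ab-k$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{MAIN}}]
Write $F(s^a+t^b)=w^2+Q_{a,b}$. Since $w^2[h]=w^2+\dots+w^{h+1}$,
Proposition~\ref{CUSP} says that the exponents of the polynomial
$[h]\,Q_{a,b}$ are the numbers $\lceil l/a\rceil+\lceil l/b\rceil$, with one
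copy of each of $2,\dots,h$ removed. These numbers are:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|}\hline
\{a,b\}&\lceil l/a\rceil+\lceil l/b\rceil\quad(l=1,\dots,ab)\\ \hline\hline
\{2,2k+1\}&k+2\text{ and }k+3\text{ once, the rest of }2,\dots,2k+3
\text{ twice}\\ \hline
\{3,4\}&2,2,2,3,4,4,5,5,6,7,7,7\\ \hline
\{3,5\}&2,2,2,3,3,4,5,5,5,6,7,7,8,8,8\\ \hline
\end{array}
\]
Hence $Q_{a,b}=Q_{b,a}$ is given by
\begin{align*}
Q_{2,2k+1}&=(w^2+w^{k+4})\,[k]\,/\,[2k+3]=R_k,\\
Q_{3,4}&=(2w^2+w^4+w^5+2w^7)/[7],\\
Q_{3,5}&=(2w^2+w^3+2w^5+w^7+2w^8)/[8].
\end{align*}
As $\Es(X_g)=w^3-w^2+F(g)$, this settles $\bA_{2k}$, $\bE_6$ and $\bE_8$.

For $\bA_{2k-1}$ we have $g=(t+\sqrt{-1}\,s^k)(t-\sqrt{-1}\,s^k)$, so
$F(g)=2w^2$ by Corollary~\ref{ADD}. The polynomials of $\bD_n$ and $\bE_7$ are
$s$ times those of $\bA_{n-3}$ and $\bA_2$, the latter with the variables
exchanged. The same corollary gives
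\[
\Es(\bD_n)=\Es(\bA_{n-3})+w^2,\qquad \Es(\bE_7)=\Es(\bA_2)+w^2 .
\]
This proves all formulae for $\Es$. The Euler numbers, and with them the
indices, follow from $[h]\to h$ and $R_k\to 2k/(2k+3)$ as $w\to1$.
\end{proof}

\begin{finalremarks}\label{FINAL}
(i) \emph{The printed statement for $\bD$ and $\bE$.} In
\cite[Thm.~1.11]{DR} it is asserted that $\ind>n$ for $\bD_n$, and that
$\bE_6$, $\bE_7$, $\bE_8$ have indices $40$, $189\,000$, $230\,400$.
Theorem~\ref{MAIN} refutes each of these assertions.

The source of the error is already visible for $\bD_4$. After the first
blow-up, the three nodes lie in the chart $y_2(y_1^3+y_1)+y_3^2+y_4^2=0$, where
the sum of the two exceptional planes is $\operatorname{div}(y_2)$. The
function $y_2$ vanishes to order $1$ along the exceptional quadric over each
node. These quadrics thus have discrepancy $2$, whereas \cite[Prop.~3.1]{DR}
gives $3$.\smallskip

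\noindent(ii) \emph{The printed statement for $\bA$.} The Euler numbers and
indices in \cite{DR} are those of our table. To compare the $E$-functions, put
\[
q_i:=\frac1{w^i-1},\qquad T_k:=(w-1)\sum_{i=2}^k\,(q_{i+1}+q_iq_{i+1}).
\]
The expressions in \cite[Thm.~1.11 (i), (ii)]{DR} are, for $k\geq1$,
\begin{align*}
\bA_{2k}:\quad&w^3+w-1+(w^2-1)T_k
 +(w-1)q_{2k+3}\bigl(w^2+(w^2-1)q_{k+1}\bigr),\\
\bA_{2k+1}:\quad&w^3+w^2-1
 +(w^2-1)\bigl(T_k+wq_{k+2}+(w-1)q_{k+1}q_{k+2}\bigr),
\end{align*}
and $(w-1)(w+1)^2+w+1=w^3+w^2$ for $\bA_1$. The identity
$(w-1)q_iq_{i+1}=q_i-wq_{i+1}$ shows that $T_k$ telescopes to $q_2-q_{k+1}$.
By the same identity the last bracket for $\bA_{2k+1}$ equals $q_2$, which
gives $w^3+w^2$. The expression for $\bA_{2k}$ becomes
\[
w^3+q_{2k+3}\bigl(w^{2k+4}-w+w^3-w^2-(w^3-w)(w^{k+1}+1)\bigr)=w^3+R_k .
\]
So both formulae hold exactly as printed.
\end{finalremarks}

\section{A global application}

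For global questions one needs the \emph{contribution of the singular point},
$\Es(X_g)-E(X_g\setminus\{\mathbf 0\})$, which is the quantity computed in
\cite{Sch}. Let $g$ be an $\bA$-$\bD$-$\bE$ polynomial with $r$ irreducible
factors. The curve $\{g=0\}$ consists of the origin and $r$ copies of $\C^*$.
Separating $x\ne0$ from $x=0$, we find
\[
E(X_g\setminus\{\mathbf 0\})=(w-1)w^2+w\bigl(1+r(w-1)\bigr)-1
=(w-1)(w^2+rw+1).
\]
This vanishes at $w=1$. Consequently, if a threefold $Y$ has only
$\bA$-$\bD$-$\bE$ singularities, with local models $X_1,\dots,X_k$, and $e(Y)$
is its topological Euler number, then
\[
\es(Y)=e(Y)+\sum_{i=1}^k\bigl(\es(X_i)-1\bigr).
\]
For example, the intersection of two quadrics in $\mathbb P^5$ with a single
$\bD_6$-point, considered in \cite[5.2\,(ii)]{DR}, has $e(Y)=6$. Its
string-theoretic Euler number is therefore $8$, in place of the value
$8+\frac{41}{864}$ found there.

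\end{document}
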